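# A short proof of the limiting absorption principle for a hybrid plasma resonance

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider a boundary-value problem modelling a hybrid resonance in a two-dimensional cold plasma. Its principal coefficient changes sign linearly across a curve. Kachanovska and Peillon proved that the solutions with absorption converge as the absorption vanishes, and characterized the limit by a jump condition on the curve. We give a short proof of these results under the same hypotheses. It rests on one Rellich-type inequality, obtained by integration by parts. This inequality yields both the uniform a priori bound and the splitting of solutions into a regular and a logarithmic part.

*Keywords:* limiting absorption principle, hybrid resonance, degenerate elliptic equation, Rellich identity.

## 1. Introduction

In a cold magnetized plasma, a hybrid resonance occurs on a curve $I$ where the diagonal entries of the transverse dielectric tensor vanish. For time-harmonic fields in a planar domain $D$, Maxwell's equations then lead to the scalar model

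$$\operatorname{div}\big((\alpha H+i\nu N)\nabla v^\nu\big)+\kappa v^\nu=f\quad\text{in }D. \tag{1.1}$$

Here $H,N$ are Hermitian positive definite matrix fields, $\alpha$ equals the signed distance to $I$ near $I$, the real constant $\kappa$ accounts for the frequency, and $\nu>0$ is the absorption. The question is whether $v^\nu$ converges as $\nu\to0+$, and which problem the limit solves.

Limiting absorption was established for slab geometries by Després, Imbert-Gérard and Weder [5], and in one dimension by Després, Imbert-Gérard and Lafitte [4]. Formulations of the limiting problem were proposed in [2, 13]. Ciarlet, Kachanovska and Peillon [3] found, under an assumption on the form of the limit, that its jump across $I$ is proportional to its logarithmic singularity.

The general case was settled by Kachanovska and Peillon [10]. Their proof, the only one known to us, uses:

1. the theory of the degenerate Neumann problem on each side of $I$, including the regularity theorem of Baouendi and Goulaouic [1], and two duality arguments based on it;
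2. $\nu$-dependent frequency filters and lifting operators, to bound the conormal trace;
3. a decomposition of $v^\nu$ and interpolation of weighted spaces, to identify the limit.

We reprove the main results of [10] without these tools. The first item is replaced by a Rellich-type inequality (Lemma 3.1), in which the multiplier is the normal derivative *with its singular part subtracted*. The second is replaced by the trace inequality on a strip of width $\nu$. The third is replaced by the explicit Fourier transform of $(x+i\mu)^{-1}$. As a by-product, the domain need not have a hole when $\kappa=0$.

Several ingredients are borrowed. The statements come from [10], as do the energy bounds of Lemma 2.2, the commutator bound of Lemma 3.2, and the idea of normalizing one matrix entry before testing with a tangential multiplier. Uniqueness through the imaginary part of Green's formula follows [3, 10]. The derivative multiplier goes back to Rellich [14], and its correction by the expected leading term is in the spirit of the radiation estimates of Ikebe and Saitō [9]. The smoothing argument is that of Friedrichs [7], and the final compactness argument is that of Eidus [6]. No result of [1] or [10] is used without proof.

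Section 2 states the results for a periodic strip. Section 3 treats the two sides of the interface separately. Section 4 contains the estimates that are uniform in $\nu$, and Section 5 proves the main theorems. Section 6 deduces the results for (1.1) in a general domain.

## 2. A model problem, notation, principal results

### 2.1. The problem on a periodic strip

#### 2.1.1. Geometry and equation

Let $\Sigma=\mathbb R/2\ell\mathbb Z$ and $\Omega=(-a,a)\times\Sigma$, with coordinates $(x,y)$. This is the rectangle of [10] with the periodic boundary conditions built in. We identify $\Sigma$ with the interface $\{x=0\}$ and set $\Omega_\pm=\Omega\cap\{\pm x>0\}$.

**Assumption 2.1.** The matrix fields $A,T\in C^{1,1}(\overline\Omega;\mathbb C^{2\times2})$ are Hermitian and positive definite on $\overline\Omega$.

We write $a_{11}=A_{11}|_\Sigma$. Given $f\in L^2(\Omega)$ and $0<\nu<\min(1,a)$, we seek $u^\nu\in H^1_0(\Omega)$ such that

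$$\operatorname{div}(M\nabla u^\nu)=f,\qquad M:=xA+i\nu T. \tag{2.1}$$

#### 2.1.2. Notation and standard facts

The $L^2$ norm and scalar product are $\|\cdot\|$ and $(\cdot,\cdot)$. The subscripts $x,y$ denote derivatives. Constants in $\lesssim$ depend only on the domain and the coefficients, and never on $\nu$. We set

$$\Lambda=(1-\partial_y^2)^{1/2},\qquad \|g\|_{1/2}=\|\Lambda^{1/2}g\|_{L^2(\Sigma)}.$$

Functions on $\Sigma$ are also regarded as functions on $\Omega$ that do not depend on $x$.

Besides the Lax–Milgram lemma and the trace and compact embedding theorems, we use three textbook facts.

* Hardy's inequality: for $w\in H^1(\Omega_\pm)$,
$$\|(w-w|_\Sigma)/x\|\le2\|w_x\|. \tag{2.2}$$
* On a smooth compact domain, an $H^1_0$ solution of a strongly elliptic divergence-form equation with Lipschitz coefficients and $L^2$ data belongs to $H^2$ [12, Theorem 4.18].
* On a two-dimensional Lipschitz domain, $W^{1,s}\subset H^{2-2/s}$ for $1<s<2$ [8, §1.4.4].

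The solutions without absorption belong to

$$\mathcal V=\{u\in L^2(\Omega)\cap H^1_{loc}(\Omega\setminus\Sigma):\ x\nabla u\in L^2(\Omega),\ u=0\text{ on }\partial\Omega\}.$$

For $u\in\mathcal V$, the gradient is always taken in $\Omega\setminus\Sigma$. Suppose that the flux $\sigma=xA\nabla u$ satisfies $\operatorname{div}\sigma\in L^2(\Omega)$, in the sense of distributions on all of $\Omega$. Then the conormal trace $\gamma_1u\in H^{-1/2}(\Sigma)$ is defined by

$$\langle\gamma_1u,\Phi|_\Sigma\rangle=\mp\int_{\Omega_\pm}\big(\Phi\operatorname{div}\sigma+\sigma\cdot\nabla\Phi\big),\qquad\Phi\in H^1_0(\Omega), \tag{2.3}$$

and the two signs give the same value. We set

$$\mathcal W=\{u\in\mathcal V:\ \operatorname{div}(xA\nabla u)\in L^2(\Omega),\ \gamma_1u\in H^{1/2}(\Sigma)\},$$

$$\|u\|_{\mathcal W}=\|u\|+\|x\nabla u\|+\|\gamma_1u\|_{1/2}.$$

In [10] these spaces are called $\mathcal V_{sing}$ and $\mathcal V_{sing}(\operatorname{div}(x\mathbb A\nabla\cdot);\Omega)$.

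#### 2.1.3. Preliminary energy bounds

**Lemma 2.2.** *Problem (2.1) has a unique solution $u=u^\nu$. It belongs to $H^2(\Omega)$ and satisfies*

$$\nu^{1/2}\|\nabla u\|+\|x\nabla u\|+\nu\|\nabla u_y\|\lesssim R,\qquad R:=\|f\|+\|u\|. \tag{2.4}$$

*Proof.* For $v\in H^1_0(\Omega)$ we have $\operatorname{Im}(M\nabla v,\nabla v)=\nu(T\nabla v,\nabla v)\gtrsim\nu\|\nabla v\|^2$. This gives existence, uniqueness and $H^2$ regularity. Taking $v=u$ gives the first bound.

Testing (2.1) with $xu$ and taking real parts gives

$$(x^2A\nabla u,\nabla u)=-\operatorname{Re}(f,xu)-\operatorname{Re}\big((M\nabla u)_1,u\big)\lesssim R^2+R\|x\nabla u\|,$$

which is the second bound. Finally, differentiate (2.1) in $y$ and test with $u_y\in H^1_0(\Omega)$:

$$(M\nabla u_y,\nabla u_y)=(f,u_{yy})-(M_y\nabla u,\nabla u_y).$$

Since $|M_y|\lesssim|x|+\nu$, the imaginary part yields $\nu\|\nabla u_y\|^2\lesssim R\|\nabla u_y\|$. ∎

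### 2.2. Principal results for the model problem

The following statements correspond to Theorem 2.5, Proposition 2.8 and Theorem 2.11 of [10].

**Theorem 2.3 (Limiting absorption principle).** *For every $f\in L^2(\Omega)$ there is $u^+\in\mathcal W$ such that $u^\nu\to u^+$ in $H^t(\Omega)$ as $\nu\to0+$, for all $0\le t<1/2$.*

Functions in $\mathcal W$ have no Dirichlet trace in the usual sense, but their regular parts do.

**Proposition 2.4.** *Let $u\in\mathcal W$. Let $u_h\in H^1_0(\Omega)$ be the unique solution of*

$$\operatorname{div}(A\nabla u_h)=0\ \text{ in }\Omega\setminus\Sigma,\qquad u_h|_\Sigma=a_{11}^{-1}\gamma_1u.$$

*Then $u=u_h\log|x|+u_{reg}$, where $u_{reg}\in H^{1-\varepsilon}(\Omega_\pm)$ and $|x|^\varepsilon\nabla u_{reg}\in L^2(\Omega_\pm)$ for all $0<\varepsilon<1$.*

**Definition 2.5.** For $u\in\mathcal W$, we denote by $\gamma_0^\pm u$ the trace on $\Sigma$ of $u_{reg}|_{\Omega_\pm}$, and set $[\gamma_0u]=\gamma_0^+u-\gamma_0^-u$.

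**Theorem 2.6.** *For every $f\in L^2(\Omega)$, the limit $u^+$ is the only $u\in\mathcal W$ satisfying*

$$\operatorname{div}(xA\nabla u)=f\quad\text{in }\Omega, \tag{2.5}$$

$$[\gamma_0u]=-i\pi a_{11}^{-1}\gamma_1u. \tag{2.6}$$

*Moreover, $\|u^+\|_{\mathcal W}\lesssim\|f\|$.*

### 2.3. A guide to the proofs

Near $\Sigma$ one expects $u_x\approx g(y)/x$, where $g=a_{11}^{-1}\gamma_1u$. The Rellich inequality bounds $u_y$ and $u_x-g/x$ in $L^2$ by $\|g\|_{1/2}$ and the data. For $\nu=0$ this gives Proposition 2.4.

For $\nu>0$, the absorption provides a bound in the other direction, $\|g\|_{1/2}^2\lesssim R(R+\|u_y\|)$. The two bounds together show that $u^\nu_x$ equals $g^\nu/(x+i\nu r_0)$, with $r_0(y)>0$, up to a term of size $R$ in $L^2$. Compactness and the jump condition are read off from this formula.

## 3. Estimates in the sub-domains

In this section, norms are taken over either one of $\Omega_\pm$.

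### 3.1. A Rellich-type inequality

Write $\operatorname{curl}W=\partial_xW_2-\partial_yW_1$. The next lemma is designed for fields close to $W=x\nabla u$, for which $\operatorname{curl}W-W_2/x=0$.

**Lemma 3.1.** *Let $W\in H^1(\Omega_\pm)^2$ satisfy $W_2=0$ on $\partial\Omega_\pm$, and let $g=W_1|_\Sigma$. Then*

$$\Big\|\frac{W_1-g}{x}\Big\|+\Big\|\frac{W_2}{x}\Big\|\lesssim\|\operatorname{div}(AW)\|+\Big\|\operatorname{curl}W-\frac{W_2}x\Big\|+\|W\|+\|g\|_{1/2}. \tag{3.1}$$

*Proof.* Suppose first that $g=0$. By (2.2) and density, we may assume that $W$ is smooth and vanishes near $\Sigma$. Put $U=W/x$, so that $x\operatorname{curl}U=\operatorname{curl}W-W_2/x$.

Let $E=a\int A_{11}|U_1|^2\,dy\ge0$, the integral being taken over the outer boundary $x=\pm a$. Since $U_2=0$ there and $A$ is Hermitian, integration by parts gives

$$(\operatorname{div}(xAU),U_1)=E-(xAU,\nabla U_1),$$

$$2\operatorname{Re}(xAU,U_x)=E-\big((A+xA_x)U,U\big).$$

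As $\nabla U_1=U_x-(0,\operatorname{curl}U)$, these two identities combine to

$$2\operatorname{Re}(\operatorname{div}(xAU),U_1)=E+\big((A+xA_x)U,U\big)+2\operatorname{Re}\big((AU)_2,x\operatorname{curl}U\big).$$

Therefore

$$\|U\|^2\lesssim(AU,U)\lesssim\big(\|\operatorname{div}(AW)\|+\|x\operatorname{curl}U\|+\|W\|\big)\|U\|,$$

which is (3.1).

For general $g$, choose $G\in H^1(\Omega_\pm)$ with trace $g$ on $\Sigma$ and $\|G\|_{H^1}\lesssim\|g\|_{1/2}$. Apply the first case to $W-(G,0)$, and bound $(G-g)/x$ by (2.2). ∎

### 3.2. Auxiliary results

**Lemma 3.2.** *Let $\beta\in C^{1,1}(\overline\Omega)$. Let $Q$ be a Fourier multiplier in $y$ whose symbol satisfies $|m(k)-m(l)|\le|k-l|$. Then, for each $x$, the commutator $[Q,\beta(x,\cdot)]$ is bounded on $L^2(\Sigma)$, with a bound depending only on $\beta$ and $\ell$.*

*Proof.* The $k$-th Fourier coefficient of $[Q,\beta]w$ is $\sum_l(m(k)-m(l))\hat\beta(k-l)\hat w(l)$. By Young's convolution inequality, the norm of the commutator is at most $\sum_k|k||\hat\beta(k)|$. By the Cauchy–Schwarz inequality, this sum is $\lesssim\|\beta_{yy}(x,\cdot)\|_{L^2(\Sigma)}$. ∎

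The lemma applies to $\Lambda$, to $\Lambda^{1/2}$, and to $\partial_y(1-\varepsilon^2\partial_y^2)^{-1}$ for every $\varepsilon>0$.

**Lemma 3.3.** *Let $u\in\mathcal V$ with $\operatorname{div}(xA\nabla u)\in L^2(\Omega)$, and let $g=a_{11}^{-1}\gamma_1u$. Then*

$$\langle g,\phi\rangle=\lim_{\delta\to0\pm}\frac1\delta\int_0^\delta\!\!\int_\Sigma xu_x\,\phi\,dy\,dx\qquad\text{for all }\phi\in C^1(\Sigma).$$

*Proof.* We treat $\delta>0$; the other side is identical. Taking $\Phi=\phi(y)(1-|x|/\delta)_+$ in (2.3) gives

$$\langle\gamma_1u,\phi\rangle=\frac1\delta\int_0^\delta\!\!\int_\Sigma(A_{11}xu_x+A_{12}xu_y)\,\phi\,dy\,dx+o(1).$$

After an integration by parts in $y$, the term containing $u_y$ is $O(\int_{0<x<\delta}|u|)=o(1)$. Replacing $A_{11}$ by $a_{11}$ costs $O(\int_{0<x<\delta}|xu_x|)=o(1)$. It remains to replace $\phi$ by $\phi/a_{11}$. ∎

**Remark 3.4 (Normalization).** If we divide $A$ and $T$ by $A_{11}$, then $u$ solves the same type of equation, with right-hand side

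$$f/A_{11}+\nabla(1/A_{11})\cdot M\nabla u.$$

For $\nu>0$, this has norm $\lesssim R$ by (2.4). For $\nu=0$ and $u\in\mathcal W$, it belongs to $L^2(\Omega)$, and $g$ is unchanged by Lemma 3.3. We may therefore assume $A_{11}=1$ in the proofs of Propositions 3.5 and 4.1 and of Theorem 4.2.

### 3.3. Regularity and decomposition of singular solutions

**Proposition 3.5.** *Let $u\in\mathcal W$ and $g=a_{11}^{-1}\gamma_1u$. Then $u_y$ and $u_x-g/x$ belong to $L^2(\Omega_\pm)$.*

*Proof.* Assume $A_{11}=1$, and write $b=A_{12}$, $c=A_{22}$ and $f=\operatorname{div}(xA\nabla u)$. For $v\in\mathcal V$ we have $\partial_x(xv_y)=\partial_y(v+xv_x)$ in $\Omega_\pm$. Hence

$$\operatorname{div}(xA\nabla v)=\partial_x(xv_x)+\partial_y(Bv)+Kv, \tag{3.2}$$

where

$$Bv=bv+(b+\bar b)xv_x+cxv_y,\qquad Kv=b_x\,xv_y-b_y(v+xv_x).$$

Let $J=(1-\varepsilon^2\partial_y^2)^{-1}$ and $W=x\nabla Ju=J(x\nabla u)$. For fixed $\varepsilon>0$, the operator $\partial_yJ$ is bounded on $L^2$ and on $H^1_0(\Omega_\pm)$. We check the hypotheses of Lemma 3.1.

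* The function $xu\in H^1(\Omega_\pm)$ has zero trace on $\Sigma$, by (2.2) and because $(xu)/x\in L^2$. Thus $W_2=\partial_yJ(xu)\in H^1_0(\Omega_\pm)$.
* We have $\partial_yW_1\in L^2$, and (3.2) gives $\partial_xW_1=J(f-Ku)-\partial_yJBu\in L^2$. Thus $W_1\in H^1(\Omega_\pm)$.
* Lemma 3.3, applied with $J\phi$ in place of $\phi$, shows that $W_1|_\Sigma=Jg$.

Next, $\operatorname{curl}W-W_2/x=0$, and (3.2) gives

$$\operatorname{div}(AW)=Jf+\partial_y[B,J]u+[K,J]u.$$

The last term is bounded in $L^2$ uniformly in $\varepsilon$, since $\|J\|\le1$. The middle term is a sum of expressions $\partial_y[\beta,J]w$ with $\beta\in C^{1,1}$ and $w\in\{u,xu_x,xu_y\}\subset L^2$. These are uniformly bounded as well, by Lemma 3.2 and the identity

$$\partial_y[\beta,J]=\beta_yJ+[\beta,\partial_yJ].$$

Lemma 3.1 now bounds $\partial_yJu$ and $J(xu_x-g)/x$ in $L^2(\Omega_\pm)$ uniformly in $\varepsilon$. Let $\varepsilon\to0$. ∎

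*Proof of Proposition 2.4.* Let $g=a_{11}^{-1}\gamma_1u$ and $u_{reg}=u-u_h\log|x|$. We use only that $u_h\in H^1$ and $u_h|_\Sigma=g$. In $\Omega_\pm$,

$$\nabla u_{reg}=\Big(u_x-\frac gx-\frac{u_h-g}{x},\ u_y\Big)-\log|x|\,\nabla u_h.$$

The first term belongs to $L^2$, by Proposition 3.5 and (2.2). This gives the weighted bound. By Hölder's inequality it also gives $u_{reg}\in W^{1,s}(\Omega_\pm)\subset H^{2-2/s}(\Omega_\pm)$ for all $1<s<2$. ∎

The traces have a simple description. By Proposition 3.5, the map $x\mapsto u(x,\cdot)-g\log|x|$ is of class $H^1$ on $(0,a)$ and on $(-a,0)$, with values in $L^2(\Sigma)$. It differs from $u_{reg}(x,\cdot)$ by $(u_h(x,\cdot)-g)\log|x|$, which is $O(|x|^{1/2}|\log|x||)$ in $L^2(\Sigma)$. Therefore

$$\gamma_0^\pm u=\lim_{x\to0\pm}\big(u(x,\cdot)-g\log|x|\big)\quad\text{in }L^2(\Sigma). \tag{3.3}$$

Write $\log(x+i0)=\log|x|+i\pi\mathbf 1_{x<0}$. By (3.3), a function $u\in\mathcal W$ satisfies the jump condition (2.6) if and only if

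$$u-g\log(x+i0)\in H^1\big(-a,a;L^2(\Sigma)\big). \tag{3.4}$$

**Remark 3.6.** As in [10], the regular part carries no flux. Indeed, in $\Omega_\pm$,

$$\operatorname{div}\big(xA\nabla(u_h\log|x|)\big)=\operatorname{div}(u_hAe_1)+(1+\log|x|)(A\nabla u_h)_1\in L^1,$$

where $e_1=(1,0)$. The proof of Lemma 3.3 needs only an integrable divergence, so it applies to $u_{reg}$. The limit there is zero because $\partial_xu_{reg}\in L^1$.

## 4. Uniform estimates for the problem with absorption

Let $u=u^\nu$ solve (2.1), and let $R=\|f\|+\|u\|$. We set

$$r=T_{11}/A_{11}>0,\qquad z=x+i\nu r,\qquad q=zu_x\in H^1(\Omega),\qquad g^\nu=q|_\Sigma.$$

These quantities are unaffected by the normalization of Remark 3.4. After it, $M_{11}=z$.

### 4.1. An estimate on the interface

**Proposition 4.1.** *It holds that $\|g^\nu\|_{1/2}^2\lesssim R(R+\|u_y\|)$.*

*Proof.* Assume $A_{11}=1$.

**Half a tangential derivative.** Put $U=\nabla u$. Testing (2.1) with $\Lambda u\in H^1_0(\Omega)$ and taking imaginary parts gives

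$$\nu\operatorname{Re}(TU,\Lambda U)=-\operatorname{Im}(f,\Lambda u)-\frac1{2i}\big(x[\Lambda,A]U,U\big).$$

Since $[\Lambda,A_{11}]=0$, every term in the last product has $u_y$ in one of its two slots. We place the factor $x$ in the other slot. Lemma 3.2 and (2.4) then bound the right-hand side by a multiple of $R(R+\|u_y\|)$.

On the left-hand side, Lemma 3.2 gives constants $c,C>0$ such that

$$\operatorname{Re}(TU,\Lambda U)=(T\Lambda^{1/2}U,\Lambda^{1/2}U)+\operatorname{Re}([\Lambda^{1/2},T]U,\Lambda^{1/2}U)\ge c\|\Lambda^{1/2}U\|^2-C\|U\|^2.$$

As $\nu\|U\|^2\lesssim R^2$, we obtain

$$\nu\|\Lambda^{1/2}\nabla u\|^2\lesssim R(R+\|u_y\|). \tag{4.1}$$

**The trace on a thin strip.** Let $S=(0,\nu)\times\Sigma$. For $0<s<\nu$,

$$\|g^\nu\|_{1/2}^2=\|q(s,\cdot)\|_{1/2}^2-2\operatorname{Re}\int_0^s(q_x,\Lambda q)_{L^2(\Sigma)}\,dx.$$

Averaging over $s$ gives

$$\|g^\nu\|_{1/2}^2\le\nu^{-1}\|\Lambda^{1/2}q\|_{L^2(S)}^2+2\|q_x\|_{L^2(S)}\|\Lambda q\|_{L^2(S)}. \tag{4.2}$$

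On $S$ we have $|M|+|M_y|\lesssim\nu$ and $|M_x|\lesssim1$. We also have the identities

$$\Lambda^{1/2}q=z\Lambda^{1/2}u_x+i\nu[\Lambda^{1/2},r]u_x,\qquad q_x=f-\partial_x(M_{12}u_y)-\partial_y(M\nabla u)_2,$$

the second being equation (2.1). Lemma 3.2 and (2.4) therefore yield

$$\begin{aligned}
\|\Lambda^{1/2}q\|_{L^2(S)}&\lesssim\nu\|\Lambda^{1/2}\nabla u\|,\\
\|\Lambda q\|_{L^2(S)}&\lesssim\nu\|\nabla u\|+\nu\|\nabla u_y\|\lesssim R,\\
\|q_x\|_{L^2(S)}&\lesssim\|f\|+\|u_y\|+\nu\|\nabla u\|+\nu\|\nabla u_y\|\lesssim R+\|u_y\|.
\end{aligned}$$

Insert these bounds and (4.1) into (4.2). ∎

### 4.2. The main stability estimate

**Theorem 4.2.** *Let $r_0(y)=r(0,y)$ and $z_0=x+i\nu r_0$. Then*

$$\|u_y\|+\|g^\nu\|_{1/2}+\|u_x-g^\nu/z_0\|\lesssim R. \tag{4.3}$$

*Moreover, for $0\le t<1/2$ we have $\|u\|_{H^t(\Omega)}\le C_tR$, with $C_t$ independent of $\nu$ and $f$.*

*Proof.* Assume $A_{11}=1$. We apply Lemma 3.1 in $\Omega_\pm$ to

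$$W=(q,\,xu_y)=x\nabla u+i\nu ru_xe_1.$$

By the choice of $r$, the first component of

$$AW-M\nabla u=i\nu(ru_xAe_1-T\nabla u)$$

is $-i\nu T_{12}u_y$. The divergence of this field therefore does not involve $u_{xx}$, and it is pointwise $\lesssim\nu(|\nabla u|+|\nabla u_y|)$. The same bound holds for

$$\operatorname{curl}W-W_2/x=-i\nu\,\partial_y(ru_x).$$

By (2.4), the first three terms on the right of (3.1) are thus $\lesssim R$. With Proposition 4.1,

$$\|u_y\|+\|(q-g^\nu)/x\|\lesssim R+\|g^\nu\|_{1/2}\lesssim R+\sqrt{R\|u_y\|}.$$

Young's inequality shows that $\|u_y\|$, $\|g^\nu\|_{1/2}$ and $\|(q-g^\nu)/x\|$ are all $\lesssim R$.

Since $|z|\ge|x|$, $|z_0|\gtrsim\nu$ and $|z_0-z|\lesssim\nu|x|$, we have

$$\Big|u_x-\frac{g^\nu}{z_0}\Big|=\Big|\frac{q-g^\nu}{z}+g^\nu\,\frac{z_0-z}{zz_0}\Big|\lesssim\Big|\frac{q-g^\nu}{x}\Big|+|g^\nu|.$$

This proves (4.3).

Now extend $u$ by zero to $\mathbb R\times\Sigma$. There $u_x=g^\nu/z_0+w$ with $\|w\|\lesssim R$. For $\mu>0$, the Fourier transform of $x\mapsto(x+i\mu)^{-1}$ is $-2\pi i\,e^{-\mu\xi}\mathbf 1_{\xi>0}$. Transforming in $x$, we get

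$$|\xi|\,|\hat u(\xi,y)|\le2\pi|g^\nu(y)|+|\hat w(\xi,y)|.$$

As $|\xi|^{2t-2}$ is integrable on $|\xi|>1$ for $t<1/2$, this gives $\||\xi|^t\hat u\|\le C_tR$. Together with $\|u_y\|\lesssim R$, this is the $H^t$ bound. ∎

### 4.3. The jump property of limit points

**Proposition 4.3.** *Let $\nu_n\to0+$, and let $u_n$ solve (2.1) with absorption $\nu_n$ and right-hand side $f_n$. Suppose that $f_n\rightharpoonup f$ and $u_n\rightharpoonup u$ in $L^2(\Omega)$. Then $u_n\to u$ in $H^t(\Omega)$ for all $0\le t<1/2$. The limit belongs to $\mathcal W$, satisfies (2.5)–(2.6), and obeys*

$$\|u\|_{\mathcal W}\lesssim\limsup_{n\to\infty}\,(\|f_n\|+\|u_n\|).$$

*Proof.* Strong convergence follows from Theorem 4.2 and compact embedding. By (2.4), $xu_n\rightharpoonup xu$ in $H^1_0(\Omega)$ and $\nu_n\nabla u_n\to0$ in $L^2$. Hence $u\in\mathcal V$, the fluxes converge weakly to $xA\nabla u$, and (2.5) holds.

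Let $g_n$ be the trace $g^{\nu_n}$ associated with $u_n$. Along a subsequence, $g_n\rightharpoonup g$ in $H^{1/2}(\Sigma)$. By (4.3), the functions

$$u_n-g_n\log(x+i\nu_nr_0)$$

are bounded in $H^1(-a,a;L^2(\Sigma))$. They converge in $L^2(\Omega)$ to $u-g\log(x+i0)$, because $\log(x+i\mu)\to\log(x+i0)$ in $L^2(-a,a)$ as $\mu\to0+$. So (3.4) holds for this $g$.

In particular $xu_x-g\in xL^2(\Omega)$, and Lemma 3.3 shows that $g=a_{11}^{-1}\gamma_1u$. Thus $u\in\mathcal W$, and (3.4) is the jump condition (2.6). The norm bound follows from (2.4), (4.3) and weak lower semicontinuity. ∎

## 5. The limiting problem. Proofs of Theorems 2.3 and 2.6

**Proposition 5.1 (Uniqueness).** *If $u\in\mathcal W$ satisfies (2.5)–(2.6), then*

$$\pi\int_\Sigma a_{11}^{-1}|\gamma_1u|^2=-\operatorname{Im}(f,u). \tag{5.1}$$

*If moreover $f=0$, then $u=0$.*

*Proof.* Let $\theta_\delta=\min\{1,(|x|/\delta-1)_+\}$ and $\sigma=xA\nabla u$. Test (2.5) with $\theta_\delta u\in H^1_0(\Omega)$. Since $(\theta_\delta xA\nabla u,\nabla u)$ is real,

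$$\operatorname{Im}\frac1\delta\int_{\delta<|x|<2\delta}\operatorname{sgn}(x)\,\sigma_1\bar u=-\operatorname{Im}(f,\theta_\delta u).$$

By Proposition 3.5, $\sigma_1=\gamma_1u+xw$ with $w\in L^2(\Omega)$. The contribution of $xw$ is at most $2\int_{|x|<2\delta}|wu|$, which tends to zero. By (3.3), $u(x,\cdot)-u(-x,\cdot)\to[\gamma_0u]$ in $L^2(\Sigma)$ as $x\to0+$. Letting $\delta\to0$, we obtain

$$\operatorname{Im}\int_\Sigma\gamma_1u\,\overline{[\gamma_0u]}=-\operatorname{Im}(f,u).$$

By (2.6), this is (5.1).

If $f=0$, then $\gamma_1u=0$ and $[\gamma_0u]=0$. Proposition 3.5 and (3.3) then show that $u\in H^1_0(\Omega)$. Testing (2.5) with $\operatorname{sgn}(x)\theta_\delta u$ gives

$$(\theta_\delta|x|A\nabla u,\nabla u)\lesssim\int_{|x|<2\delta}|\nabla u||u|\longrightarrow0.$$

Hence $\nabla u=0$, and $u=0$. ∎

*Proof of Theorems 2.3 and 2.6.* We claim that there is $\nu_0>0$ such that

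$$\|u^\nu\|\lesssim\|f\|\qquad\text{for all }f\in L^2(\Omega)\text{ and }0<\nu<\nu_0. \tag{5.2}$$

Otherwise there are $\nu_n\to0+$ and $f_n\to0$ whose solutions satisfy $\|u_n\|=1$. By Proposition 4.3, a subsequence converges strongly in $L^2$ to a solution $u\in\mathcal W$ of (2.5)–(2.6) with $f=0$ and $\|u\|=1$. This contradicts Proposition 5.1.

Now fix $f$. By (5.2) and Proposition 4.3, every sequence $\nu_n\to0+$ has a subsequence along which $u^{\nu_n}$ converges in $H^t(\Omega)$ for all $t<1/2$. The limit is a solution $u\in\mathcal W$ of (2.5)–(2.6), and $\|u\|_{\mathcal W}\lesssim\|f\|$. By Proposition 5.1 there is only one solution. Hence the whole family converges to it. ∎

## 6. General domains and non-zero frequencies

### 6.1. Setting and result

Let $D\subset\mathbb R^2$ be a bounded Lipschitz domain, and let $I\subset D$ be a simple closed $C^3$ curve. Let $\alpha\in C^{1,1}(\overline D;\mathbb R)$ vanish exactly on $I$ and equal a signed distance to $I$ near $I$. Let $H,N\in C^{1,1}(\overline D;\mathbb C^{2\times2})$ be Hermitian and positive definite, and let $\kappa\in\mathbb R$. We set

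$$D_\pm=\{\pm\alpha>0\},\qquad \mathbf n=\nabla\alpha|_I,\qquad h=H\mathbf n\cdot\mathbf n.$$

The spaces $\mathcal V(D)$, $\mathcal W(D)$ and the trace $\gamma_1$ are defined as in Section 2, with $D,I,\alpha,H$ in place of $\Omega,\Sigma,x,A$. By the Lax–Milgram lemma, (1.1) has a unique solution $v^\nu\in H^1_0(D)$ for each $f\in L^2(D)$ and $\nu>0$.

**Assumption 6.1.** The only $v\in H^1_0(D)$ with $\operatorname{div}(\alpha H\nabla v)+\kappa v=0$ is $v=0$.

For $\kappa=0$ this always holds, whether or not $D$ has a hole: repeat the last step of the proof of Proposition 5.1 with $\alpha$ in place of $x$. For $\kappa=\omega^2$ it follows from the unique solvability of the problems in $D_\pm$ that is assumed in [10, §6.2]. The next theorem therefore contains the results of [10, §6].

**Theorem 6.2.** *Let Assumption 6.1 hold.*

*(a) Every $v\in\mathcal W(D)$ can be written as $v=v_h\log|\alpha|+v_{reg}$. Here $v_h\in H^1_0(D)$ solves $\operatorname{div}(H\nabla v_h)=0$ in $D\setminus I$ with $v_h|_I=h^{-1}\gamma_1v$. For all $0<\varepsilon<1$, we have $v_{reg}\in H^{1-\varepsilon}(D_\pm)$ and $|\alpha|^\varepsilon\nabla v_{reg}\in L^2(D_\pm)$.*

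*(b) Let $[\gamma_0v]$ denote the jump of $v_{reg}$ across $I$, as in Definition 2.5. For each $f\in L^2(D)$ there is exactly one $v^+\in\mathcal W(D)$ with*

$$\operatorname{div}(\alpha H\nabla v^+)+\kappa v^+=f,\qquad[\gamma_0v^+]=-i\pi h^{-1}\gamma_1v^+.$$

*It satisfies $\|v^+\|_{\mathcal W(D)}\lesssim\|f\|$, and $v^\nu\to v^+$ in $H^t(D)$ as $\nu\to0+$, for all $0\le t<1/2$.*

### 6.2. Proof of Theorem 6.2

**Coordinates.** The signed distance to a $C^3$ curve is $C^3$ near the curve [11]. Take a regular $C^3$ parametrization $\zeta:\Sigma\to I$ and a smooth vector field $\eta$ on $\Sigma$ with $\eta\cdot\mathbf n>0$. For small $|s|$, the map $(s,y)\mapsto\zeta(y)+s\eta(y)$ is a $C^3$ diffeomorphism, and $\partial_s\alpha>0$. We may therefore use $x=\alpha$ as a coordinate in place of $s$.

For small $a$, this gives a $C^3$ diffeomorphism $\psi$ from $\overline\Omega$ onto $\{|\alpha|\le a\}\subset D$, with $\alpha\circ\psi=x$. We identify functions with their pullbacks. Let $P$ be the Jacobian matrix of $\psi$, let $j=|\det P|$, and set

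$$A=jP^{-1}HP^{-t},\qquad T=jP^{-1}NP^{-t}.$$

These matrices satisfy Assumption 2.1. On $\Sigma$ we have $a_{11}=jh$, and arc length on $I$ is $j\,dy$.

**Localization.** Fix $\chi\in C_c^\infty(-a,a)$ equal to $1$ near $0$, and put $\tilde v=\chi(x)v$. Let $v$ solve (1.1), either with $\nu>0$ and $v\in H^1_0(D)$, or with $\nu=0$ and $v\in\mathcal V(D)$. Then in $\Omega$,

$$\operatorname{div}(M\nabla\tilde v)=\tilde f:=\chi j(f-\kappa v)+\nabla\chi\cdot M\nabla v+\operatorname{div}(vM\nabla\chi).$$

Since $\nabla\chi$ and $1-\chi$ vanish near the interface,

$$\|\tilde f\|+\|(1-\chi)v\|_{H^1(D)}\lesssim\|f\|+\|v\|+\|\alpha\nabla v\|. \tag{6.1}$$

For $\nu=0$, definition (2.3) gives $\gamma_1\tilde v=j\gamma_1v$, that is, $a_{11}^{-1}\gamma_1\tilde v=h^{-1}\gamma_1v$. Hence $v\in\mathcal W(D)$ if and only if $\tilde v\in\mathcal W$.

The proof of Proposition 2.4, applied to $\tilde v$ with $\chi v_h$ in place of $u_h$, proves (a). By (3.3), $v$ and $\tilde v$ have the same one-sided traces. So $v$ satisfies the jump condition in (b) if and only if $\tilde v$ satisfies (2.6).

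**Compactness.** Testing (1.1) with $v^\nu$ and with $\alpha v^\nu$, as in Lemma 2.2, gives

$$\nu^{1/2}\|\nabla v^\nu\|+\|\alpha\nabla v^\nu\|\lesssim\|f\|+\|v^\nu\|.$$

Let $\nu_n\to0+$ and $f_n\rightharpoonup f$, and suppose that the corresponding solutions satisfy $v_n\rightharpoonup v$ in $L^2(D)$. As in Proposition 4.3, $v\in\mathcal V(D)$ solves (1.1) with $\nu=0$.

By (6.1), the functions $(1-\chi)v_n$ are bounded in $H^1(D)$, and every subsequence of $(\tilde f_n)$ has a weakly convergent subsequence. Applying Proposition 4.3 to $\tilde v_n$, we conclude that $v_n\to v$ in $H^t(D)$ for $t<1/2$. We also obtain that $v\in\mathcal W(D)$ satisfies the jump condition, and that

$$\|v\|_{\mathcal W(D)}\lesssim\limsup_{n\to\infty}\,(\|f_n\|+\|v_n\|).$$

**Uniqueness.** Let $v\in\mathcal W(D)$ solve the problem in (b) with $f=0$. Test the equation with $\theta_\delta v$, where $\theta_\delta=\min\{1,(|\alpha|/\delta-1)_+\}$. The only term with a non-zero imaginary part is the one containing $\nabla\theta_\delta$. For small $\delta$, it equals the corresponding term for $\tilde v$ in the proof of Proposition 5.1. Letting $\delta\to0$ gives

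$$\int_Ih^{-1}|\gamma_1v|^2=0.$$

By Proposition 3.5 and (3.3), $v\in H^1_0(D)$. By Assumption 6.1, $v=0$.

The proof of Theorems 2.3 and 2.6 used only these compactness and uniqueness properties, so it now gives (b). ∎

## References

[1] M. S. Baouendi, C. Goulaouic, Régularité et théorie spectrale pour une classe d'opérateurs elliptiques dégénérés, *Arch. Rational Mech. Anal.* 34 (1969), 361–379.

[2] M. Campos Pinto, B. Després, Constructive formulations of resonant Maxwell's equations, *SIAM J. Math. Anal.* 49 (2017), 3637–3670.

[3] P. Ciarlet Jr., M. Kachanovska, É. Peillon, Study of a degenerate non-elliptic equation to model plasma heating, *ESAIM Math. Model. Numer. Anal.* 58 (2024), 1785–1821.

[4] B. Després, L.-M. Imbert-Gérard, O. Lafitte, Solutions to the cold plasma model at resonances, *J. Éc. polytech. Math.* 4 (2017), 177–222.

[5] B. Després, L.-M. Imbert-Gérard, R. Weder, Hybrid resonance of Maxwell's equations in slab geometry, *J. Math. Pures Appl.* 101 (2014), 623–659.

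[6] D. M. Eidus, On the principle of limiting absorption, *Mat. Sb.* 57(99) (1962), 13–44.

[7] K. O. Friedrichs, The identity of weak and strong extensions of differential operators, *Trans. Amer. Math. Soc.* 55 (1944), 132–151.

[8] P. Grisvard, *Elliptic Problems in Nonsmooth Domains*, Pitman, 1985.

[9] T. Ikebe, Y. Saitō, Limiting absorption method and absolute continuity for the Schrödinger operator, *J. Math. Kyoto Univ.* 12 (1972), 513–542.

[10] M. Kachanovska, É. Peillon, Limiting absorption principle for a hybrid resonance in a two-dimensional cold plasma, arXiv:2510.15153 (2025).

[11] S. G. Krantz, H. R. Parks, Distance to $C^k$ hypersurfaces, *J. Differential Equations* 40 (1981), 116–120.

[12] W. McLean, *Strongly Elliptic Systems and Boundary Integral Equations*, Cambridge University Press, 2000.

[13] A. Nicolopoulos, M. Campos Pinto, B. Després, P. Ciarlet Jr., Degenerate elliptic equations for resonant wave problems, *IMA J. Appl. Math.* 85 (2020), 132–159.

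[14] F. Rellich, Darstellung der Eigenwerte von $\Delta u+\lambda u=0$ durch ein Randintegral, *Math. Z.* 46 (1940), 635–636.
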